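# A Note on Large Matching Markets with Many Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper finds the large-population limit of the separable logit matching model when the number of observable types grows with the population. Utility may be imperfectly transferable, and most cells of the matching table may be empty. Every stable matching is shown to be approximated, at an explicit rate, by a system of independent Poisson double auctions, one per cell. The resulting matching function takes the Choo–Siow and Galichon–Kominers–Weber forms in large cells and, for integrable frontiers, the Dagsvik–Menzel form in small ones. With transferable utility it is a combination of Bessel functions. We deduce a necessary and sufficient condition for the Choo–Siow approximation to be valid, show that estimated complementarities can otherwise be up to twice too large, and give an estimator that is consistent whatever the cell sizes.

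**Keywords**: Matching, Large markets, Sparse tables, Imperfectly transferable utility.

**JEL Classification**: C35, C78, D47.

## 1 Introduction

Much empirical work on marriage and labor markets rests on a matching function, which links the number of matches between two types to the numbers of agents of those types who stay unmatched. The leading example is the square-root formula of Choo and Siow (2006). Galichon and Salanié (2022) developed the general theory of such separable models, and Galichon, Kominers and Weber (2019) extended it to imperfectly transferable utility.

These formulas describe a continuum of agents, and their justification as limits of finite markets holds the types fixed. This is the setting of the bounds on the core in Kanoria, Saban and Sethuraman (2018). Likewise, the limit theory of Greinecker and Kah (2021) uses a fixed space of characteristics. In such a limit every cell of the matching table contains infinitely many matches, and market size has no effect on matching rates. See the recent review by Chiappori, Nguyen and Salanié (2026), who also warn that small cells make estimates fragile.

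With detailed types, however, cells are small. A market with a thousand types on each side has a million cells. To our knowledge, no limit theorem covers the separable model in this case, even with transferable utility. It is also unclear what to expect, since a second literature reaches a different formula. With pair-specific shocks and no transfers, Dagsvik (2000) and Menzel (2015) obtain a matching function with increasing returns to scale.

In this paper, we determine the limit for arbitrary cell sizes and arbitrary smooth Pareto frontiers. With $N$ agents and $d$ types, all stable matchings obey one explicit system of equations, with a relative error of order $\sqrt{d/N}$ up to logarithms. Types must be large on average, but cells need not be. The matching function in this system is the expected volume of trade in a double auction between two Poisson processes.

We then apply the result to transferable utility. The Choo–Siow approximation is valid if and only if a vanishing share of the population is predicted to match in cells of bounded size. Otherwise the separable model has scale effects, and the Choo–Siow estimate of complementarity can be inconsistent.

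The main step is an upper bound on the probability that a given table is stable. Integrating the probability of stability over utilities goes back to Knuth (1976) and Pittel (1989). Mordant (2026) computes the density of an extreme dual solution in the random assignment problem. We also select extreme prices, but bound their density in a way that factorizes over cells and allows nonlinear frontiers. Poisson corrections to a continuum model appear in Arnosti's (2022) work on school choice.

Section 2 presents the model and Section 3 its limit. Section 4 treats transferable utility, and Section 5 concludes. Proofs are in the appendix.

## 2 The model

We use the finite market of Galichon, Kominers and Weber (2019), with logit shocks.

**Populations and matching.** There are $X$ types of workers and $Y$ types of firms, and $d=X+Y$. Type $x$ has $n_x\ge1$ workers and type $y$ has $m_y\ge1$ firms. Each firm has one job, and $N=\sum_xn_x+\sum_ym_y$. A *cell* is a pair $c=xy$. A matching is summarized by its *table* $\mu$, where $\mu_{xy}$ counts matches and $\mu_{x0},\mu_{0y}$ count unmatched agents. The set $\mathcal T$ of feasible tables consists of the nonnegative integer arrays with
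$$\mu_{x0}+\sum_y\mu_{xy}=n_x,\qquad \mu_{0y}+\sum_x\mu_{xy}=m_y .$$

**Preferences and transfers.** Shocks depend on a partner only through the partner's type.

**Assumption 1.** Worker $i$ of type $x$ and firm $j$ of type $y$ can attain utilities $(u,v)$ together if and only if $v-\eta_{xj}\le F_{xy}(u-\varepsilon_{iy})$. Each $F_{xy}$ is a $C^1$ bijection of $\mathbb R$ with $F_{xy}'<0$. If unmatched, they receive $\varepsilon_{i0}$ and $\eta_{0j}$.

**Assumption 2.** All shocks are independent standard Gumbel variables.

Transferable utility with surplus $\Phi$ is the case $F_{xy}(U)=\Phi_{xy}-U$. Nonlinear taxes and type-specific scales of the shocks can be absorbed in $F$.

**Equilibrium.** An outcome is a matching together with attainable utilities $(u_i),(v_j)$.

**Definition 1.** An outcome is *stable* if $u_i\ge\varepsilon_{i0}$, $v_j\ge\eta_{0j}$ and $v_j-\eta_{xj}\ge F_{xy}(u_i-\varepsilon_{iy})$ for every worker $i$ and firm $j$, of types $x$ and $y$. Its table is then called stable.

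Stable outcomes exist (see Demange and Gale, 1985), and there may be several stable tables. As usual in separable models, each is supported by one price per cell. Put $U_{xy}=\min_i(u_i-\varepsilon_{iy})$, the minimum being over workers of type $x$. Put $V_{xy}=F_{xy}(U_{xy})$ and $U_{x0}=V_{0y}=0$. Stability gives $v_j-\eta_{xj}\ge V_{xy}$ for every firm of type $y$. For a matched pair,
$$V_{xy}\le v_j-\eta_{xj}\le F_{xy}(u_i-\varepsilon_{iy})\le V_{xy},$$
so equality holds throughout. Hence
$$u_i=\max_{y}\{U_{xy}+\varepsilon_{iy}\},\qquad v_j=\max_{x}\{V_{xy}+\eta_{xj}\},\tag{2.1}$$
where the maxima include option $0$ and are attained at the agent's own option.

## 3 The large-market limit

### 3.1 A double auction in each cell

Let $A_1<A_2<\cdots$ and $B_1<B_2<\cdots$ be the points of two independent unit-rate Poisson processes on $(0,\infty)$. For $S,T>0$, define
$$R_c(S,T)=\{(a,b)\in(0,\infty)^2:\ \log(b/T)\le F_c(\log(a/S))\},$$
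$$\nu_c(S,T)=\#\{k\ge1:\ (A_k,B_k)\in R_c(S,T)\}.$$
One may think of $\log(A_k/S)$ as the utility asked by the $k$-th most eager worker, and of $\log(B_k/T)$ as that asked by the $k$-th most eager firm. Then $\nu_c$ is the market-clearing number of matches. Summing the gamma densities of $(A_k,B_k)$ over $k$ gives its mean,
$$M_c(S,T)=\iint_{R_c(S,T)}e^{-a-b}I_0(2\sqrt{ab})\,da\,db.\tag{3.1}$$
Here and below, $I_j$ and $K_j$ are the modified Bessel functions.

### 3.2 The limit system

Using (3.1) as a matching function leads to
$$S_x+\sum_yM_{xy}(S_x,T_y)=n_x,\qquad T_y+\sum_xM_{xy}(S_x,T_y)=m_y.\tag{3.2}$$
By Lemma 2 in the appendix, this system has a unique positive solution $(S^*,T^*)$, which can be computed by solving the two blocks of equations alternately. Write $\nu^*_c$ and $M^*_c$ for the values at this solution.

### 3.3 Notation

Let $\rho$ be the smallest of the predicted unmatched shares $S_x^*/n_x$ and $T_y^*/m_y$. Let $\tau=4\log N$, and set
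$$L=\tau+\max_c\max\{0,F_c(-\tau),F_c^{-1}(-\tau)\},\qquad \Delta=d\log(LN/d),\qquad s_0=\frac{e^{-L}}{2d}.$$

Let $Q_{S,T}$ be the law of an array with independent entries, in which $\mu_{x0}$ is Poisson with mean $S_x$, $\mu_{0y}$ is Poisson with mean $T_y$, and $\mu_{xy}$ is distributed as $\nu_{xy}(S_x,T_y)$.

### 3.4 Convergence

The first result compares the finite market with these independent auctions. It holds at every market size.

**Theorem 1.** *For every $\mathcal A\subset\mathcal T$,*
$$\Pr(\text{some stable table lies in }\mathcal A)\le\frac1N+\Big(\frac{2N}{d}\Big)^d\int_{[s_0,\infty)^d}Q_{S,T}(\mathcal A)\prod_x\frac{dS_x}{S_x}\prod_y\frac{dT_y}{T_y}.$$

The market has $XY$ prices, but the prefactor is exponential only in $d=X+Y$. This is what allows the number of cells to exceed the number of agents.

**Theorem 2.** *There are absolute constants $C_1,C_2>0$ with the following property. Let $\delta\in(0,1]$, and let $g_c$ be a 1-Lipschitz function for each cell. With probability at least $1-1/N-\exp(C_1\Delta-C_2\delta^2N)$, every stable table satisfies*
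$$\sum_x|\mu_{x0}-S_x^*|+\sum_y|\mu_{0y}-T_y^*|\le2\delta N\tag{3.3}$$
*and*
$$\Big|\sum_c\big(g_c(\mu_c)-\mathbb E\,g_c(\nu_c^*)\big)\Big|\le\frac{5\delta N}{\rho}.\tag{3.4}$$

**Remark 3.1 (Interpretation).** Suppose that $\Delta=o(N)$ and that $\rho$ is bounded away from zero. Taking $g_c(k)=h_ck$ with $|h_c|\le1$ gives $\sum_ch_c\mu_c=\sum_ch_cM_c^*+O_P(\sqrt{N\Delta})$. Taking $g_c(k)=\min(k,1)$ gives the number of occupied cells to the same accuracy. Both statements hold however the stable outcome is selected.

**Remark 3.2 (Size of types).** With transferable utility and $\max_c\Phi_c=O(\log N)$, we have $L=O(\log N)$. Then $\Delta=o(N)$ as soon as the average type size $N/d$ grows faster than $\log\log N$. Some growth is needed. If every type has one member and the predicted unmatched shares stay away from $0$ and $1$, the left side of (3.3) is of order $N$.

## 4 Application to transferable utility

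### 4.1 The matching function

Let $F_c(U)=\Phi_c-U$. Then $R_c=\{ab\le\lambda^2\}$, where $\lambda=\sqrt{ST}e^{\Phi_c/2}$ is the Choo–Siow prediction. Thus $M_c$ depends only on $\lambda$.

**Proposition 4.1.** *With all Bessel functions evaluated at $2\lambda$,*
$$M(\lambda)=2\lambda^2(I_0K_0+I_1K_1),\qquad \psi(\lambda):=\frac{\partial\log M}{\partial\Phi_c}=\frac{I_0K_0}{I_0K_0+I_1K_1}\in\Big(\frac12,1\Big).$$
*Moreover $\psi(0+)=1$, and $M(\lambda)/\lambda$ increases strictly from $0$ to $1$.*

The elasticities of $M$ in $S$ and in $T$ also equal $\psi$. Returns to scale are therefore strictly increasing. Table 1 shows that the correction is slight when $\lambda\ge1$ and substantial when $\lambda$ is small.

### 4.2 When the Choo–Siow formula is valid

Let $(S^\circ,T^\circ)$ be the Choo–Siow equilibrium. It solves (3.2) with $M_{xy}$ replaced by $\lambda^\circ_{xy}=\sqrt{S^\circ_xT^\circ_y}\,e^{\Phi_{xy}/2}$.

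**Theorem 3.** *Consider markets with $N\to\infty$, $\Delta=o(N)$ and $\rho$ bounded away from zero. The following are equivalent:*

*(i) $\sum_x|\mu_{x0}-S_x^\circ|+\sum_y|\mu_{0y}-T_y^\circ|=o_P(N)$;*

*(ii) for every fixed $\Lambda$, $\sum_c\lambda_c^\circ\,\mathbf 1\{\lambda^\circ_c\le\Lambda\}=o(N)$.*

*When they hold, $\sum_ch_c(\mu_c-\lambda_c^\circ)=o_P(N)$ for all deterministic $|h_c|\le1$.*

To see the effect on estimates, divide each side into two groups. Each group has $G$ types, and each type has $n$ members, where $\sqrt G\le n\le G\to\infty$. Let the surplus be $\Phi_0+\phi$ between groups with the same label and $\Phi_0$ otherwise, with $\phi>0$ fixed. Define $\lambda$ by
$$G\,[M(\lambda)+M(\lambda e^{\phi/2})]=n/2,$$
and take $\Phi_0=2\log(2\lambda/n)$. Then $S^*=T^*=n/2$, so $\rho=1/2$. Also $\lambda$ is bounded, so $\Delta=o(N)$.

Under the Choo–Siow formula, $\phi$ equals the log odds ratio of the $2\times2$ table of matches between groups. All four entries of that table have predicted size of order $N$. Theorem 2 therefore shows that the observed log odds ratio is
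$$2\log\frac{M(\lambda e^{\phi/2})}{M(\lambda)}+o_P(1)=2\int_0^\phi\psi(\lambda e^{t/2})\,dt+o_P(1).$$
Its limit lies strictly between $\phi$ and $2\phi$ when $n/G$ has a positive limit, and equals $2\phi$ when $n/G\to0$. Pooling small cells into large ones does not remove the bias.

### 4.3 Estimation

Let $\Phi_c=\Phi_c^0+\beta\cdot\varphi_c$, where $\Phi^0$ and $\varphi_c\in[-1,1]^p$ are known and $p$ is fixed. The true value $\beta_0$ lies in a compact convex set $\Theta$. We match moments as in Galichon and Salanié (2022), using system (3.2). Put $H(\beta)=\sum_c\varphi_cM^*_c(\beta)$, and let $\hat\beta$ minimize $|\sum_c\varphi_c\mu_c-H(\beta)|$ over $\Theta$.

**Theorem 4.** *Let $N\to\infty$, with $\Delta=o(N)$ at $\beta_0$. Suppose there are constants $\rho_0,\kappa>0$ such that, for all $\beta\in\Theta$ and $b\in\mathbb R^p$,*
$$\rho(\beta)\ge\rho_0,\qquad \sum_cM_c^*(\beta)(b\cdot\varphi_c)^2\ge\kappa N|b|^2.$$
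*Then $\hat\beta-\beta_0=O_P(\sqrt{\Delta/N})$.*

## 5 Discussion and conclusion

### 5.1 Related matching functions

For a general frontier, let $\lambda=\lambda_c(S,T)$ be the unique solution of
$$\log(\lambda/T)=F_c(\log(\lambda/S)).\tag{5.1}$$
This is the logit matching function of Galichon, Kominers and Weber (2019). Lemma 1 gives $|M_c-\lambda_c|\le\sqrt{2\lambda_c}$. By the Cauchy–Schwarz inequality, their equilibrium satisfies (3.2) up to a total error of $2\sqrt{XYN}$. Under the conditions of Remark 3.1, Lemma 2 and Theorem 2 thus justify their model whenever $XY=o(N)$.

In small cells, Lemma 1 shows that $M_c$ is asymptotic to $q=\iint_{R_c}e^{-a-b}\,da\,db$. Suppose that $F_c(U)=\gamma+F(U-\alpha)$, and that the frontier is integrable in the sense that $J=\int e^{u+F(u)}du<\infty$. Rescaling $a$ and $b$ and using dominated convergence gives
$$M_c\sim J\,S\,T\,e^{\alpha+\gamma}\qquad\text{as }Se^\alpha\to0\text{ and }Te^\gamma\to0.$$
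This is the functional form of Dagsvik (2000) and Menzel (2015).

Finally, take the linear frontier $\sigma_1U+\sigma_2V=\Phi$, with $\theta=\sigma_2/\sigma_1<1$. Put $w=ST^\theta e^{\Phi/\sigma_1}$. Then $q=\mathbb E[1-\exp(-wB_1^{-\theta})]\sim\Gamma(1-\theta)w$ as $w\to0$. The surplus is thus divided by $\max(\sigma_1,\sigma_2)$ in small cells, and by $\sigma_1+\sigma_2$ in large ones.

### 5.2 Conclusion

One matching function describes large separable logit markets at all cell sizes, and the formulas in current use are its extreme cases. Our results require Gumbel shocks and strictly decreasing frontiers. The bound (3.4) is informative only when the predicted unmatched shares are not too small. We obtain a rate of convergence for the estimator, but not its limiting distribution.

## Tables

**Table 1.** Departure from the Choo–Siow formula, under which both rows would equal 1.

| $\lambda$ | 0.01 | 0.1 | 0.25 | 0.5 | 1 | 2 |
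|---|---|---|---|---|---|---|
| $M(\lambda)/\lambda$ | 0.09 | 0.45 | 0.71 | 0.87 | 0.96 | 0.99 |
| $2\psi(\lambda)$ | 1.78 | 1.57 | 1.39 | 1.22 | 1.08 | 1.02 |

## Appendix

## A The double auction

Fix a cell and drop its index. Write $\pi(k;t)=e^{-t}t^k/k!$, let $\lambda$ solve (5.1), and put $q=\Pr(\nu\ge1)=\iint_Re^{-a-b}\,da\,db$. Lowering either coordinate of a point of $R$ keeps it in $R$. Hence $\nu\ge k$ if and only if $(A_k,B_k)\in R$.

**Lemma 1.** *(i) For $k\ge0$,*
$$\Pr(\nu=k)=\int_{\mathbb R}\pi(k;Se^U)\,\pi(k;Te^{F(U)})\,\big(k+|F'(U)|\,Te^{F(U)}\big)\,dU.$$

*(ii) The count $\nu$ is nondecreasing in $S$ and $T$, and $M(\theta S,\theta'T)\ge\theta\theta'M(S,T)$ for $\theta,\theta'\in(0,1]$.*

*(iii) $|M-\lambda|\le\sqrt{2\lambda}$ and $q\le M\le q/(1-q)$.*

*(iv) There are absolute constants $C,s_1>0$ such that, if $W$ is either $\nu$ or a Poisson variable and $g$ is 2-Lipschitz, then*
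$$\mathbb E\,e^{s(g(W)-\mathbb Eg(W))}\le e^{Cs^2\mathbb EW}\qquad\text{for }|s|\le s_1.$$

*Proof.* (i) The sequence $w_k=\log(A_k/S)$ increases, and $z_k=F^{-1}(\log(B_k/T))$ decreases. Put $w_0=-\infty$ and $z_0=\infty$. Since $(A_k,B_k)\in R$ means $w_k\le z_k$, almost surely
$$\nu=k\iff\max(w_k,z_{k+1})<\min(w_{k+1},z_k).$$
Split this event according to which term attains the maximum. For $k\ge1$, the density of $w_k$ at $U$ is $k\pi(k;Se^U)$, and the independent event $z_{k+1}<U<z_k$ has probability $\pi(k;Te^{F(U)})$. The density of $z_{k+1}$ at $U$ is $|F'(U)|Te^{F(U)}\pi(k;Te^{F(U)})$, and the independent event $w_k<U<w_{k+1}$ has probability $\pi(k;Se^U)$. Add the two contributions.

(ii) The set $R$ increases with $S$ and $T$. Replacing $S$ by $\theta S$ has the same effect in law as retaining each $A_k$ independently with probability $\theta$. Suppose $k\ge1$ of the first $\nu$ points are retained. Then the $k$-th retained point is at most $A_\nu$, and $B_k\le B_\nu$, so the new count is at least $k$. Thus $M(\theta S,T)\ge\theta M(S,T)$. The argument for $T$ is the same.

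(iii) Let $P_1,P_2$ count the points of the two processes in $(0,\lambda]$. The point $(\lambda,\lambda)$ lies in $R$, while no point with both coordinates larger does. Hence
$$\min(P_1,P_2)\le\nu\le\max(P_1,P_2).\tag{A.1}$$
This gives $\mathbb E(\nu-\lambda)^2\le2\lambda$, and the first claim follows. If $\nu\ge k$, each of the first $k$ pairs of interarrival times lies in $R$. Thus $\Pr(\nu\ge k)\le q^k$, which gives the second claim.

(iv) First let $g$ be the identity. A Poisson variable satisfies the bound with $C=s_1=1$.

Suppose $\lambda<4$. Then $q\le1-e^{-8}$ by (A.1). The geometric tail gives $\mathbb E[\nu^2e^{s_1\nu}]\le Cq\le CM$ for a small absolute $s_1$. The inequality $e^t\le1+t+t^2e^{|t|}$ then yields $\mathbb Ee^{s\nu}\le\exp(sM+Cs^2M)$.

Suppose $\lambda\ge4$, so that $M\ge\lambda/4$ by (iii). Put $D=\nu-M$. By (A.1) and (iii), for $\lambda^{-1/2}\le|s|\le1$,
$$\mathbb Ee^{sD}\le2\exp(|s|\sqrt{2\lambda}+s^2\lambda)\le e^{4s^2\lambda}.$$
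In particular $\mathbb Ee^{2|D|/\sqrt\lambda}\le2e^{16}$. For $|s|\le\lambda^{-1/2}$, it follows that
$$\mathbb Ee^{sD}\le1+s^2\,\mathbb E[D^2e^{|D|/\sqrt\lambda}]\le1+2e^{16}s^2\lambda.$$

For general $g$, let $W'$ be an independent copy of $W$. Jensen's inequality and symmetry give
$$\mathbb Ee^{s(g(W)-\mathbb Eg(W))}\le\mathbb E\cosh\big(s(g(W)-g(W'))\big)\le\mathbb Ee^{2s(W-W')}.$$
Apply the case already proved to $W$ and $W'$, and adjust the constants. ∎

*Proof of Proposition 4.1.* In (3.1), substitute $a=ze^t/2$ and $b=ze^{-t}/2$. Since $\int_{\mathbb R}e^{-z\cosh t}dt=2K_0(z)$,
$$M(\lambda)=\int_0^{2\lambda}zI_0(z)K_0(z)\,dz.$$
The identities $I_0'=I_1$, $K_0'=-K_1$, $(zI_1)'=zI_0$ and $(zK_1)'=-zK_0$ show that $\frac{z^2}{2}(I_0K_0+I_1K_1)$ is a primitive of the integrand. It vanishes at $0$. This gives the formulas for $M$ and $\psi$.

The classical representation (Gradshteyn and Ryzhik, 2007, formula 6.653.1)
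$$I_j(z)K_j(z)=\frac12\int_0^\infty e^{-t/2-z^2/t}I_j(z^2/t)\,\frac{dt}{t},$$
together with $0<I_1<I_0$, gives $1/2<\psi<1$. As $z\to0$, we have $I_0K_0\sim\log(1/z)$ and $I_1K_1\to1/2$. Hence $\psi\to1$ and $M/\lambda\to0$. The elasticity of $M$ in $\lambda$ is $2\psi>1$, so $M/\lambda$ is strictly increasing. It tends to $1$ by Lemma 1(iii). ∎

## B Proofs and additional results

For positive $(S,T)$, let $r_x$ and $r_y$ denote the left sides of (3.2) minus the right sides. Put $r=\sum_x|r_x|+\sum_y|r_y|$.

**Lemma 2.** *System (3.2) has a unique positive solution. For any positive $(S,T)$, put*
$$D=\|S-S^*\|_1+\|T-T^*\|_1,\qquad M^\wedge_{xy}=M_{xy}\big(\min(S_x,S_x^*),\min(T_y,T_y^*)\big).$$
*If the counts are built from the same Poisson processes, then*
$$D\le r,\qquad\sum_c(M_c^*-M_c^\wedge)\le\frac D\rho,\qquad\sum_{xy}\mathbb E|\nu_{xy}(S_x,T_y)-\nu_{xy}^*|\le\frac{4r}\rho.$$

*Proof.* Existence follows from the monotone iteration of Galichon, Kominers and Weber (2019). By Lemma 1(ii) and (iii), each $M_c$ is continuous and nondecreasing, and tends to $0$ with either argument. So the first block of (3.2) has a unique positive solution $S(T)\le n$, which is nonincreasing in $T$. The second block defines $T(S)\le m$ in the same way.

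Start from $T=m$ and alternate. The iterates of $S$ increase and stay below $n$, while those of $T$ decrease and stay above $T(n)>0$. Their limit solves (3.2).

Write $M_{xy}=M_{xy}(S_x,T_y)$. Let $\mathcal I=\{x:S_x>S_x^*\}$ and $\mathcal J=\{y:T_y<T_y^*\}$. Then
$$\sum_{\mathcal I}r_x-\sum_{\mathcal J}r_y=\sum_{\mathcal I}|S_x-S^*_x|+\sum_{\mathcal J}|T_y-T^*_y|+\sum_{\mathcal I\times\mathcal J^c}(M_{xy}-M^*_{xy})+\sum_{\mathcal I^c\times\mathcal J}(M^*_{xy}-M_{xy}).$$
The last two sums are nonnegative by monotonicity. Adding the corresponding inequality for $\{S_x<S_x^*\}$ and $\{T_y>T_y^*\}$ gives $D\le r$. Uniqueness follows.

By Lemma 1(ii),
$$M^*_{xy}-M^\wedge_{xy}\le M^*_{xy}\Big(\frac{|S_x-S^*_x|}{S^*_x}+\frac{|T_y-T^*_y|}{T^*_y}\Big).$$
Since $\sum_yM^*_{xy}\le S_x^*/\rho$ and $\sum_xM^*_{xy}\le T_y^*/\rho$, the second bound follows.

Both counts dominate the count at the coordinatewise minimum, so
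$$\mathbb E|\nu_c-\nu_c^*|\le(M_c-M_c^*)+2(M_c^*-M_c^\wedge).$$
Finally, $\sum_c(M_c-M^*_c)=\sum_x(r_x-S_x+S_x^*)\le2r$. The third bound follows because $\rho\le1$. ∎

*Proof of Theorem 1.* An *assignment* $\omega$ gives each agent one option, with equally many workers and firms in each cell. Let $\mathcal U(\omega)\subset\mathbb R^{XY}$ be the set of prices $U$ at which each agent's assigned option attains the maximum in (2.1), with $V_c=F_c(U_c)$. Every stable table is the table of some $\omega$ with $\mathcal U(\omega)\ne\emptyset$. Fix $\omega$, with table $\mu$.

*Step 1: prices lie in a box.* Let $\mathcal E$ be the event that no two shocks of the same agent differ by more than $\tau$. Each agent has at most $d$ options, and the differences are logistic. Thus $\Pr(\mathcal E^c)\le Nd^2e^{-\tau}\le1/N$.

On $\mathcal E$, take $U\in\mathcal U(\omega)$. An occupied cell has $V_c\ge-\tau$, hence $U_c\le F_c^{-1}(-\tau)$. For an arbitrary cell $xy$, comparison with the option of any worker of type $x$ then gives $U_{xy}\le L$. Symmetrically, $V_{xy}\le L$. So $\mathcal U(\omega)$ lies in the compact box $\mathcal B=\prod_c[F_c^{-1}(L),L]$.

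*Step 2: an extreme price on a grid.* Almost surely, if $\mathcal U(\omega)$ is nonempty, it contains a price at which all optimality inequalities are strict. Indeed, raising every agent's shock for the assigned option by the same positive amount makes all weak inequalities strict. The exceptional set of shock vectors is Borel and meets each line in this direction at most once, so it is null.

On $\mathcal E$, outside this null set, a nonempty $\mathcal U(\omega)$ therefore contains a point of $h\mathbb Z^{XY}$ for all small $h>0$. Choose such a point $U$ with the smallest sum of coordinates. Then every cell $c$ is *blocked*, meaning that lowering $U_c$ alone by $h$ violates an optimality inequality. By Fatou's lemma,
$$\Pr(\mathcal E,\ \mathcal U(\omega)\neq\emptyset)\le\liminf_{h\to0}\sum_{U\in\mathcal B\cap h\mathbb Z^{XY}}\Pr\big(U\in\mathcal U(\omega),\text{ all cells blocked}\big).\tag{B.1}$$

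*Step 3: blocking factorizes.* Fix $U$, and put $Z_x=1+\sum_ye^{U_{xy}}$ and $Z'_y=1+\sum_xe^{V_{xy}}$. The probability $P_\omega(U)$ that $U\in\mathcal U(\omega)$ is the product of the agents' logit choice probabilities.

For worker $i$ of type $x$, the variables $\exp(-U_{xy}-\varepsilon_{iy})$ are independent exponentials with rates $e^{U_{xy}}$, and the best option has the smallest one. Condition on $U\in\mathcal U(\omega)$. The minimum $a_i$ is then exponential with rate $Z_x$. The excesses of the other variables over $a_i$ are exponential with their original rates. Define $b_j$ and the excesses of firm $j$ in the same way. All these variables are conditionally independent. In particular, the sums $T_y=\sum_{j\text{ of type }y}b_j$ are independent gamma variables with shape $m_y$ and rate $Z'_y$.

Cell $c=xy$ is blocked only if a worker assigned to it would leave, or a firm of type $y$ assigned elsewhere would enter. Given $(a_i),(b_j)$, worker $i$ would leave with probability at most $(e^h-1)a_iZ_x$. Firm $j$ would enter with probability at most $b_j(e^{F_c(U_c-h)}-e^{V_c})$.

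These events involve only the excesses of workers assigned to $c$ and the firms' excesses for option $c$. Distinct cells use disjoint sets of excesses. Hence all cells are blocked with conditional probability at most
$$\prod_{c=xy}\Big[(e^h-1)\sum_{i\text{ in }c}a_iZ_x+T_y\big(e^{F_c(U_c-h)}-e^{V_c}\big)\Big].$$
Each $a_i$ occurs in at most one factor, and $\mathbb E[a_iZ_x]=1$. Divided by $h^{XY}$, the expectation of this product converges uniformly on $\mathcal B$. The right side of (B.1) is therefore at most
$$\int_{\mathcal B}P_\omega(U)\prod_y\mathbb Ef_y(T_y)\,dU,\qquad f_y(T)=\prod_x\big(\mu_{xy}+|F_{xy}'(U_{xy})|\,Te^{V_{xy}}\big).\tag{B.2}$$

*Step 4: integration of prices.* Sum (B.2) over the assignments with table $\mu$. The sum of the $P_\omega(U)$ is a product of multinomial probabilities, one per type. Let $P_y$ be the one for type $y$. Direct calculation shows that $P_y$ times the density of $T_y$ at $T$ equals
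$$\frac{m_y}{T}\,\pi(\mu_{0y};T)\prod_x\pi(\mu_{xy};Te^{V_{xy}}).$$
On $\mathcal B$ we have $Z_y'\le de^L$, so $\Pr(T_y\ge s_0)\ge e^{-1/2}>1/2$. As $f_y$ is nonnegative and nondecreasing,
$$P_y\,\mathbb Ef_y(T_y)\le2m_y\int_{s_0}^\infty\pi(\mu_{0y};T)\prod_x\pi(\mu_{xy};Te^{V_{xy}})\,f_y(T)\,\frac{dT}T.$$
The same bound holds for each worker type, with $(n_x,S,U,1)$ in place of $(m_y,T,V,f_y)$.

Multiply these bounds and extend the price integral to $\mathbb R^{XY}$. For fixed $(S,T)$ it factorizes over cells. By Lemma 1(i), the factor for $xy$ is $\Pr(\nu_{xy}(S_x,T_y)=\mu_{xy})$. Thus
$$\Pr(\mathcal E,\ \mu\text{ stable})\le2^d\prod_xn_x\prod_ym_y\int_{[s_0,\infty)^d}Q_{S,T}(\{\mu\})\prod_x\frac{dS_x}{S_x}\prod_y\frac{dT_y}{T_y}.$$
Sum over $\mu\in\mathcal A$, and use $\prod_xn_x\prod_ym_y\le(N/d)^d$. ∎

*Proof of Theorem 2.* Since $\Delta\ge1$, taking $C_1\ge C_2$ makes the claim trivial when $\delta^2N<1$. Assume $\delta^2N\ge1$, and let $\mathcal A$ be the set of feasible tables that violate (3.3) or (3.4).

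Fix $(S,T)$. Under $Q_{S,T}$, the entries are independent and their means sum to at most $N+r$. Let $Z$ be any centered sum of 2-Lipschitz functions, one for each entry. Lemma 1(iv) and Chernoff's bound give, for an absolute $c_0\in(0,1]$,
$$Q_{S,T}(|Z|\ge t)\le2\exp\Big(-c_0\min\Big\{\frac{t^2}{N+r},\,t\Big\}\Big).\tag{B.3}$$

Suppose $r>\delta N$. Weight each row total by $\operatorname{sign}r_x$ and each column total by $\operatorname{sign}r_y$, and let $Z$ be the centered sum. On $\mathcal T$ we have $Z=-r$. Hence
$$Q_{S,T}(\mathcal A)\le2e^{-c_0r^2/(N+r)}\le2e^{-c_0\delta r/2}.$$

Suppose $r\le\delta N$. By Lemma 2, a table in $\mathcal A$ satisfies at least one of
$$\sum_x|\mu_{x0}-S_x|+\sum_y|\mu_{0y}-T_y|>\delta N,\qquad\Big|\sum_c\big(g_c(\mu_c)-\mathbb E_{Q_{S,T}}g_c(\mu_c)\big)\Big|>\delta N.$$
The first expression is a maximum of $2^d$ centered signed sums. So (B.3) gives $Q_{S,T}(\mathcal A)\le2^{d+2}e^{-c_0\delta^2N/2}$.

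Let $\Sigma=\sum_xS_x+\sum_yT_y$. We have $\Sigma\le N+r$ and $\delta\ge1/N$, so $\delta r\ge\Sigma/N-1$. In both cases, therefore,
$$Q_{S,T}(\mathcal A)\le2^{d+2}e^{-c_0\delta\max(r,\delta N)/2}\le2^{d+3}e^{-c_0\delta^2N/4}\,e^{-c_0\Sigma/(4N)}.$$
Moreover, for an absolute $C$,
$$\int_{s_0}^\infty e^{-c_0s/(4N)}\frac{ds}s\le1+\log\frac{4N}{c_0s_0}\le CL.$$
Theorem 1 now bounds the probability of failure by $1/N+8(4CLN/d)^de^{-c_0\delta^2N/4}$. This has the stated form because $\log(LN/d)\ge1$. ∎

*Proof of Theorem 3.* Put $\Omega=\sum_c(\lambda_c^\circ-M(\lambda_c^\circ))$. Its terms are positive by Proposition 4.1, so the residual at $(S^\circ,T^\circ)$ is $r=2\Omega$. Apply Lemma 2 at this point. It gives $D\le2\Omega$, and also
$$\Omega=\sum_x(S_x^*-S_x^\circ)+\sum_c\big(M_c^*-M(\lambda_c^\circ)\big)\le D+D/\rho.$$
By (3.3), statement (i) is equivalent to $D=o(N)$, and hence to $\Omega=o(N)$.

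Now $\Omega=\sum_c\lambda_c^\circ w(\lambda_c^\circ)$, where $w(\lambda)=1-M(\lambda)/\lambda$ decreases strictly from $1$ to $0$. Writing $N_\Lambda$ for the sum in (ii), we get
$$w(\Lambda)N_\Lambda\le\Omega\le N_\Lambda+w(\Lambda)N.$$
So $\Omega=o(N)$ is equivalent to (ii).

Finally, Lemma 2 gives $\sum_c|\lambda_c^\circ-M_c^*|\le\Omega+8\Omega/\rho$. The last claim follows from (3.4). ∎

*Proof of Theorem 4.* We differentiate the margin equations, as Dupuy and Galichon (2022, Lemma 1) do for the logit system without unmatched agents. Put $w_c=\partial M_c/\partial\Phi_c$, evaluated at the solution. By Proposition 4.1, $w_c\ge M_c^*/2$.

The Jacobian of (3.2) in $(\log S,\log T)$ is symmetric, with quadratic form
$$\sum_xS^*_xu_x^2+\sum_yT^*_yv_y^2+\sum_{xy}w_{xy}(u_x+v_y)^2.$$
It is positive definite, so the solution is $C^1$ in $\beta$.

Let $(u,v)$ now be the derivative of $(\log S^*,\log T^*)$ in the direction $b$. Put $f_c=b\cdot\varphi_c$ and $z_{xy}=f_{xy}+u_x+v_y$. Differentiating (3.2) gives
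$$S^*_xu_x+\sum_yw_{xy}z_{xy}=0,\qquad T^*_yv_y+\sum_xw_{xy}z_{xy}=0.$$
It follows that
$$b\cdot H'(\beta)b=\sum_cw_cf_cz_c=\sum_cw_cz_c^2+\sum_xS^*_xu_x^2+\sum_yT^*_yv_y^2.$$
On the other hand,
$$\kappa N|b|^2\le\sum_cM_c^*f_c^2\le3\Big(\sum_cM^*_cz_c^2+\sum_xn_xu_x^2+\sum_ym_yv_y^2\Big)\le\frac6{\rho_0}\,b\cdot H'(\beta)b.$$
Integrate along the segment from $\beta_0$ to $\hat\beta$, and use the definition of $\hat\beta$. This yields
$$|\hat\beta-\beta_0|\le\frac{6}{\rho_0\kappa N}|H(\hat\beta)-H(\beta_0)|\le\frac{12}{\rho_0\kappa N}\Big|\sum_c\varphi_c\mu_c-H(\beta_0)\Big|.$$
Apply Theorem 2 to each of the $p$ coordinates, with $\delta$ a large multiple of $\sqrt{\Delta/N}$. ∎

## References

Arnosti, N. (2022). A continuum model of stable matching with finite capacities. arXiv:2205.12881.

Chiappori, P.-A., D. L. Nguyen and B. Salanié (2026). The econometrics of matching with transferable utility: a progress report. arXiv:2604.16127.

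Choo, E. and A. Siow (2006). Who marries whom and why. *Journal of Political Economy* 114.

Dagsvik, J. (2000). Aggregation in matching markets. *International Economic Review* 41.

Demange, G. and D. Gale (1985). The strategy structure of two-sided matching markets. *Econometrica* 53.

Dupuy, A. and A. Galichon (2022). A note on the estimation of job amenities and labor productivity. *Quantitative Economics* 13.

Galichon, A., S. D. Kominers and S. Weber (2019). Costly concessions: an empirical framework for matching with imperfectly transferable utility. *Journal of Political Economy* 127.

Galichon, A. and B. Salanié (2022). Cupid's invisible hand: social surplus and identification in matching models. *Review of Economic Studies* 89.

Gradshteyn, I. S. and I. M. Ryzhik (2007). *Table of Integrals, Series, and Products*, 7th ed. Academic Press.

Greinecker, M. and C. Kah (2021). Pairwise stable matching in large economies. *Econometrica* 89.

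Kanoria, Y., D. Saban and J. Sethuraman (2018). Convergence of the core in assignment markets. *Operations Research* 66.

Knuth, D. E. (1976). *Mariages stables et leurs relations avec d'autres problèmes combinatoires*. Presses de l'Université de Montréal.

Menzel, K. (2015). Large matching markets as two-sided demand systems. *Econometrica* 83.

Mordant, G. (2026). A central limit theorem for the random assignment problem. arXiv:2608.05123.

Pittel, B. (1989). The average number of stable matchings. *SIAM Journal on Discrete Mathematics* 2.
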